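\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,array,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title{Optimal Trade-offs for 2D Orthogonal Fractional Cascading}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In two-dimensional orthogonal fractional cascading, each vertex of a graph holds an axis-aligned planar subdivision, and a query locates one point in the subdivisions of a connected set of $k$ vertices. For paths in bounded-degree trees, Afshani and Cheng (FOCS 2020) determined the query time of linear-space pointer machine structures up to an inverse Ackermann factor. They asked whether this factor is necessary.

We show that it is not. For inputs of size $n$, linear space suffices for the optimal query time $O(\log n+k+\min\{k\sqrt{\log n},\sqrt k\log n\})$. We then determine the entire trade-off. With space $O(sn)$, $s\ge2$, the optimal time for a query with $k$ vertices and at most $b$ leaves in a tree of maximum degree $\Delta$ is
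\[
\Theta\Big(\log n+k+h+\min\Big\{\sqrt{kh\lambda},\frac{h\lambda}{\log s}\Big\}\Big),
\qquad \lambda=\log\frac{2n}{k},\quad h=\min\{k\log\Delta,\,b\lambda\}.
\]
For general graphs, it is the same expression with $b=k$. No relation between the parameters is assumed beyond $2\le b\le k\le n$ and $\Delta\ge3$. We also find the optimal dependence on the sizes of the queried subdivisions. For example, a tree path whose subdivisions have comparable sizes can be searched in $O(\log n+k)$ time with linear space.
\end{abstract}

\section{Introduction}

Many geometric data structures search for the same value in a number of sorted lists. Chazelle and Guibas~\cite{CG} modelled this by placing the lists at the vertices of a bounded-degree \emph{catalog graph}. Their fractional cascading technique searches the lists of any connected set of $k$ vertices in $O(\log n+k)$ time,\footnote{Logarithms are binary.} using space linear in the total size $n$.

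In the plane, the lists become subdivisions and the searches become point location queries. Chazelle and Liu~\cite{CL} proved that a pointer machine then needs nearly quadratic space to match the one-dimensional query time. Afshani and Cheng~\cite{AC} showed that axis-aligned subdivisions are much easier. With linear space, they achieved $O(\log n+k\sqrt{\log n})$ query time on bounded-degree graphs. For paths in bounded-degree trees, they achieved
\[
O\big(\log n+k+\min\{k\sqrt{\log n},\ \alpha(n)\sqrt k\log n\}\big),
\]
where $\alpha$ is the inverse Ackermann function. They could avoid the factor $\alpha(n)$ only with superlinear space. Their lower bounds do not contain it, and closing this gap is their first open problem.

We close the gap by improving the data structure. We also determine how the query time depends on the space, the degree, the branching of the query and the sizes of the subdivisions.

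\paragraph{The problem definition}
A \emph{subdivision} is a partition of $[0,1)^2$ into half-open axis-aligned rectangles. Vertical decomposition puts any axis-aligned planar subdivision in this form at a constant-factor cost. The input is a connected graph $G$ of maximum degree at most $\Delta$, where $\Delta\ge3$. Each vertex $v$ holds a subdivision $A_v$ with $n_v\ge1$ rectangles. The input has \emph{size} at most $n$ if $\sum_v n_v\le n$ and $G$ has at most $n$ edges.

A query consists of a point $q$ and a connected subgraph $\pi$ with $k\ge2$ vertices. It asks for the rectangle of $A_v$ containing $q$, for every $v\in\pi$. We take $\pi$ to be a tree, given by pointers to its vertices and edges. We write $b$, $2\le b\le k$, for an upper bound on its number of leaves, so $b=2$ describes paths.

\subsection{Related Work}

The closest work is~\cite{AC}. To our knowledge, its pointer machine bounds have not been improved. It proves a lower bound of $\Omega(k\sqrt{\log n})$ for short paths and for certain subtrees, with space up to $n2^{\varepsilon\sqrt{\log n}}$. For paths of length between about $\log n$ and $\log^2n$, it proves $\Omega(\sqrt k\log n)$, with space up to $n2^{\varepsilon\log n/\sqrt k}$. It also notes that $O(\log n+k\log\log n)$ time is possible for paths if the tree has height at most $\frac12\log n$ and all subdivisions have comparable sizes.

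Special cases appeared earlier in the work of Afshani, Arge and Larsen~\cite{AAL} and of Rahul~\cite{Rahul}. Later papers treat other kinds of catalogs: arrangements of lines (Chan and Zheng~\cite{CZ}) and lower envelopes of planes (Afshani, Nekrich and Staals~\cite{ANS}).

Several of our ingredients are borrowed. Afshani and Cheng coarsen the subdivisions with cuttings and search several of them with one rectangle stabbing query. We do the same, and our structure for general graphs is theirs with a variable parameter. We arrange the coarsenings in a hierarchy in the manner of Kirkpatrick~\cite{Kirk}. Lemma~\ref{lem:cover} is a version of the tree blocking of Hutchinson, Maheshwari and Zeh~\cite{HMZ}. Our hard instances extend the tilings and trees of~\cite{AAL,AC}, and Lemma~\ref{lem:pairs} uses the pair counting argument of~\cite{Afshani,AAL,AC}.

\subsection{Our Results}

All results are for the pointer machine, and all hidden constants are absolute. The first theorem answers the question of Afshani and Cheng.

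\begin{theorem}\label{thm:path}
A catalog tree of size $n$ can be stored in $O(n)$ space so that path queries take $O(k+\sqrt k\log n)$ time. If the degree is bounded by a fixed constant, they take
\[
O\big(\log n+k+\min\{k\sqrt{\log n},\sqrt k\log n\}\big)
\]
time. Both bounds are optimal for linear space.
\end{theorem}

It is a special case of the following trade-off.

\begin{theorem}\label{thm:tradeoff}
Let $2\le b\le k\le n$, $\Delta\ge3$ and $s\ge2$. Put $\lambda=\log(2n/k)$ and $h=\min\{k\log\Delta,b\lambda\}$. With $O(sn)$ space, the optimal worst-case query time on catalog trees is
\[
\Theta\Big(\log n+k+h+\min\Big\{\sqrt{kh\lambda},\frac{h\lambda}{\log s}\Big\}\Big).
\]
On catalog graphs it is the same expression with $b=k$, even if all queries are paths. One data structure attains the bound for all $k$ and $b$.
\end{theorem}

Table~\ref{tab} lists the consequences for linear space. At the other end of the trade-off, $n^{1+\varepsilon}$ space gives $O(\log n+k)$ time on every bounded-degree graph, for any fixed $\varepsilon>0$. Taking $k=\lceil\log n\rceil$ shows that this query time requires $n^{1+\Omega(1)}$ space already for paths in binary trees.

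\begin{table}[ht]
\centering\footnotesize
\setlength\extrarowheight{3pt}
\caption{Query times with linear space, omitting an additive $\log n+k$. Here $\lambda=\log(2n/k)$.}
\label{tab}
\begin{tabular}{|l|l|l|l|}
\hline
\bf Graph & \bf Query & \bf Upper bound in~\cite{AC} & \bf This paper (tight)\\\hline
Tree, $\Delta=O(1)$ & Path & $\min\{k\sqrt{\log n},\alpha(n)\sqrt k\log n\}$ & $\min\{k\sqrt{\log n},\sqrt k\log n\}$\\\hline
Tree, any degree & Path & not treated & $\sqrt k\log n$\\\hline
Tree, comparable $n_v$ & Path & $k\log\log n$ (height $\le\frac12\log n$) & no further term\\\hline
Tree, $\Delta=O(1)$ & $b$ leaves & $k\sqrt{\log n}$ & $\min\{k\sqrt\lambda,\sqrt{kb}\,\lambda\}$\\\hline
Graph & Path or subgraph & $k\sqrt{\log n}$ ($\Delta=O(1)$) & $k\min\{\lambda,\sqrt{\lambda\log\Delta}\}$\\\hline
\end{tabular}
\end{table}

We prove a finer statement, in which the query time depends only on the subdivisions that are queried. The parameter $L$ below measures their average size, and $D$ measures how much their sizes vary.

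\begin{definition}
Let $L\ge D\ge1$ be real. A query has \emph{type} $(k,b,L,D)$ if $\pi$ has $k$ vertices and at most $b$ leaves, and $\sum_{v\in\pi}n_v\le k2^{L-1}$. When $D<L$, we also require $n_v\le2^Dn_w$ for all $v,w\in\pi$.
\end{definition}

\begin{theorem}\label{thm:main}
Let $s\ge2$ and $\Delta\ge3$. For a type $(k,b,L,D)$, put
\begin{gather*}
H=k\log\Delta,\qquad \Phi(h)=\min\Big\{\sqrt{khL},\frac{hL}{\log s}\Big\},\\
Q=k+L+\min\{\,bL+\Phi(bD),\ H+\Phi(H)\,\}.
\end{gather*}
\begin{enumerate}
\item[(i)] Every catalog tree of size $n$ has a data structure of size $O(sn)$ that answers the queries of every type in $O(Q)$ time.
\item[(ii)] For every type, there are a catalog tree of size at most $n=k2^{L-1}$ and a distribution of queries of that type on which every data structure with at most $sn$ cells takes $\Omega(Q)$ expected time.
\item[(iii)] With $b=k$, both statements hold for catalog graphs. The lower bound then holds for path queries in series-parallel graphs.
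\end{enumerate}
\end{theorem}

Theorem~\ref{thm:tradeoff} is the case $L=D=\lambda$, because $k+\lambda=\Theta(k+\log n)$. Constant factors in the space do not matter, as they change $\log s$ by only a constant factor. For $s=2$, the bound of Theorem~\ref{thm:tradeoff} is $\Theta(\log n+k+\sqrt{kh\lambda})$, since $h\le\sqrt{kh\lambda}\le k+h\lambda$. Setting $b=2$ gives Theorem~\ref{thm:path}: either $k\le\sqrt n$ and $\lambda=\Theta(\log n)$, or the term $k$ dominates. The third row of the table is the case $b=2$, $D=O(1)$.

Two ideas remove the inverse Ackermann factor. First, we group the vertices of a tree by the sizes of their subdivisions. Within a group, every upward path can be covered efficiently, so no recursion on the height is needed. Second, we build a structure for every granularity of this grouping. These structures share one hierarchy of coarsenings, and their space bounds form a geometric series.

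\section{Preliminaries}

\subsection{Geometric Preliminaries}

We use the following form of the cuttings of de Berg and Schwarzkopf.

\begin{theorem}[\cite{BS}; see {\cite[Corollary 2.1]{AC}}]\label{thm:cut}
For a subdivision with $N$ rectangles and $1\le r\le N$, there is a subdivision with $O(r)$ rectangles, each crossed by $O(N/r)$ edges of the first.
\end{theorem}

Throughout, let $x_v=\lfloor\log n_v\rfloor$.

\begin{lemma}\label{lem:hier}
In $O(n_v)$ space we can store subdivisions $A_v=A_v^0,A_v^1,\dots,A_v^{x_v}$ with $|A_v^j|\le n_v2^{-j}$ such that the following holds. Given the rectangle of $A_v^j$ containing $q$, we can locate $q$ in $A_v$ in $O(1+j)$ time. In particular, we can always locate $q$ in $A_v$ in $O(1+x_v)$ time.
\end{lemma}
\begin{proof}
For a subdivision with $N\ge2$ rectangles, there is one with at most $N/2$ rectangles, each meeting $O(1)$ of the former. For large $N$, apply Theorem~\ref{thm:cut} with $r$ a small constant fraction of $N$. For bounded $N$, take the whole square. Iterate this step, repeating the trivial subdivision if it is reached early. Each rectangle of $A_v^{j+1}$ points to the rectangles of $A_v^j$ that it meets, so descending one level takes constant time. The last claim holds because $A_v^{x_v}$ has a single rectangle.
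\end{proof}

\subsection{Rectangle Stabbing}

\begin{theorem}[Chazelle~\cite{Chazelle}]\label{thm:stab}
Any $N$ axis-aligned rectangles in the plane can be stored on a pointer machine in $O(N)$ space so that the $t$ rectangles containing a query point are reported in $O(1+\log N+t)$ time.
\end{theorem}

\subsection{The Pointer Machine}

Our data structures consist of constant-size records linked by pointers. Coordinates are only compared. A query may write temporary pointers into records, and it erases them before it ends. It uses arithmetic only to choose the parameter $g$ below, for which integer additions and comparisons suffice within the stated time bounds.

For lower bounds we use the model of~\cite{Afshani,AC}, with additional starting points. The memory is a directed graph of \emph{cells}, each with at most two outgoing pointers and labelled with at most one input rectangle. Rectangles of different subdivisions are distinct objects, even if they coincide geometrically. There is an \emph{entry cell} for each vertex and each edge of $G$, and one more for the whole structure. A query may visit any entry cell, and any cell to which a visited cell points. For each rectangle in the answer, it must visit a cell with that label.

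The query time is the number of visited cells, and all computation is free. The pointers along which cells are first reached form the \emph{exploration forest}, whose roots are entry cells. Fewer than $2^{d+1}$ cells lie within directed distance $d$ of any cell.

\subsection{Scales and Blocks}\label{sec:scales}

Both of our data structures use the following setup. Let $\sigma=\lfloor\log s\rfloor\ge1$. For an integer $g\ge1$, called a \emph{scale}, put
\[
j(g)=\max\{0,3g-\sigma\}.
\]
A vertex $v$ is \emph{large} at scale $g$ if $x_v\ge j(g)$. In that case its \emph{budget} at scale $g$ is $4^gn_v2^{-j(g)}$, which is at least $1$. Since
\begin{equation}\label{eq:budget}
\sum_{g\ge1}4^gn_v2^{-j(g)}\le n_v\sum_{g\ge1}2^{\sigma-g}\le sn_v,
\end{equation}
the total space is $O(sn)$ provided each scale stays within a constant factor of the budgets of its large vertices. The scales at which $v$ is large form a finite initial segment. We give $v$ a linked list with one record for each of them, so the record for scale $g$ is reached in $O(g)$ time.

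A \emph{block} at scale $g$ is a nonempty set $U$ of large vertices, stored with the structure of Theorem~\ref{thm:stab} on all rectangles of $A_v^{j(g)}$, $v\in U$. It takes $O(\sum_{v\in U}n_v2^{-j(g)})$ space. To \emph{open} the block, we query it with $q$ and write each reported rectangle into the record of its vertex as a \emph{hint}. Exactly $|U|$ rectangles are reported, so opening takes
\[
O\Big(|U|+\log\sum_{v\in U}n_v\Big)
\]
time. Hints written at vertices outside the query are ignored, and erased with the others.

Once every large vertex of a $k$-vertex query has a hint, Lemma~\ref{lem:hier} finishes the query in $O(k+kj(g))$ time. This includes the vertices that are not large, since they have $x_v<j(g)$.

A larger scale will mean fewer openings but a more expensive finish. The next lemma balances the two costs.

\begin{lemma}\label{lem:scale}
Let $k,M$ be positive integers, let $0<Y\le kM^2$, and put
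\[
g=\max\big\{\lceil\sqrt{Y/k}\,\rceil,\ \min\{\lceil\sigma/3\rceil,M\}\big\}.
\]
Then $g\le M$ and $kj(g)+Y/g=O\big(k+Y/M+\min\{\sqrt{kY},Y/\log s\}\big)$.
\end{lemma}
\begin{proof}
The bounds on $g$ and on $Y/g$ follow from the definition. If $j(g)\le2$, then $kj(g)=O(k)$. Otherwise $g>\lceil\sigma/3\rceil\ge1$. Hence $g=\lceil\sqrt{Y/k}\,\rceil\le2\sqrt{Y/k}$, and $kj(g)\le3kg\le12Y/g$.
\end{proof}

\section{Path Queries on Catalog Trees}

Root the catalog tree arbitrarily. A path is \emph{vertical} if it leads from a vertex to one of its ancestors, and a single vertex counts as such a path. We start with a covering lemma for unweighted forests.

\begin{lemma}\label{lem:cover}
For a rooted forest with $m$ vertices and an integer $B\ge1$, there is a family of vertex sets, each of size at most $2B$ and of total size at most $5m$, with the following property. Every vertex lies in a set that also contains its $B$ nearest proper ancestors, or all of them if it has fewer.
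\end{lemma}
\begin{proof}
It suffices to treat one tree. Its Euler tour is a walk with $2m-1$ vertex visits. Cut it into segments of $B$ visits, with at most one shorter segment. The vertices of a segment form a connected subtree. Add to them the $B$ nearest proper ancestors of the top vertex of this subtree. The subtree contains the path from each of its vertices to its top, so the required property holds. There are at most $2m/B$ full segments, and their sets have total size at most $4m$. The remaining set has size at most $m$.
\end{proof}

\begin{lemma}\label{lem:vertical}
A catalog tree of size $n$ and any degree can be stored in $O(sn)$ space so that the following holds. Let $P$ be a vertical path with $k\ge1$ vertices, and put $X=1+\max_{v\in P}x_v$ and $R=X-\min_{v\in P}x_v$. Then a query on $P$ takes time
\[
O\big(k+X+\min\{\sqrt{kXR},\ XR/\log s\}\big).
\]
\end{lemma}
\begin{proof}
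Fix a scale $g$. For $i\ge1$, let \emph{class $i$} consist of the large vertices with $(i-1)g\le x_v<ig$. These vertices satisfy
\[
2^{(i-1)g}\le n_v<2^{ig}.
\]
Turn class $i$ into a forest by linking each member to its nearest proper ancestor in the class. Apply Lemma~\ref{lem:cover} to this forest with $B=ig$, and store each resulting set as a block. The scale-$g$ record of each member points to the block that the lemma provides for it.

If the class has $m$ members, the number of rectangles in its blocks is at most
\[
5m\,2^{ig-j(g)}\le5\cdot2^g\sum_{v\text{ in class }i}n_v2^{-j(g)}.
\]
This is within a constant factor of the budgets. We build these blocks at every scale, and by~\eqref{eq:budget} the space is $O(sn)$. A block of class $i$ has at most $2ig$ vertices, each with fewer than $2^{ig}$ rectangles. It can therefore be found and opened in $O(ig)$ time.

To answer a query at a scale $g\le X$, traverse $P$ upwards. On meeting a large vertex without a hint, open its block. Then finish as in Section~\ref{sec:scales}.

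Suppose $P$ contains $k_i\ge1$ members of class $i$. They form a vertical path in the forest of that class, because every tree vertex between two of them lies on $P$. An opening gives hints to the current member and to the next $ig$ members. Thus class $i$ causes at most $\lceil k_i/(ig)\rceil$ openings, at a total cost of $O(k_i+ig)$. Moreover, $ig\le X+g\le2X$. Since $P$ meets at most $R/g+2$ classes, the query time is
\[
O\big(k+X+kj(g)+XR/g\big).
\]
Choose $g$ by Lemma~\ref{lem:scale} with $Y=XR$ and $M=X$. This is allowed because $1\le R\le X$, and it gives the stated bound.
\end{proof}

Every path splits into at most two vertical paths, and $R\le X\le1+\log n$. So Lemma~\ref{lem:vertical} with $s=2$ already gives linear space and $O(k+\sqrt k\log n)$ query time.

\section{Subgraph Queries on Catalog Trees and Graphs}

\subsection{The Upper Bound}

We will split a query into parts and add up their costs using the following inequalities.

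\begin{lemma}\label{lem:sum}
If $\Lambda,X_1,\dots,X_p\ge0$ and $\sum_i2^{X_i}\le k2^\Lambda$, then $\sum_iX_i\le p\Lambda+k$ and $\sum_iX_i^2\le2p\Lambda^2+4k$.
\end{lemma}
\begin{proof}
Let $y_i=\max\{0,X_i-\Lambda\}$. Then $y_i\le2^{X_i-\Lambda}$ and $y_i^2\le2\cdot2^{X_i-\Lambda}$. Now sum the inequalities $X_i\le\Lambda+y_i$ and $X_i^2\le2\Lambda^2+2y_i^2$.
\end{proof}

\begin{lemma}\label{lem:subtree}
The structure of Lemma~\ref{lem:vertical} answers a query of type $(k,b,L,D)$ in time $O(k+bL+\Phi(bD))$.
\end{lemma}
\begin{proof}
Link each vertex that has children in $\pi$ to one of those children. In $O(k)$ time, this partitions $\pi$ into at most $b$ vertical paths. Query them one after another. Let $k_i,X_i,R_i$ be their parameters, and put $Z=\sum_iX_iR_i$. By the Cauchy--Schwarz inequality, the total time is
\[
O\Big(k+\sum_iX_i+\min\{\sqrt{kZ},Z/\log s\}\Big).
\]
The paths are disjoint, so $\sum_i2^{X_i}\le2\sum_{v\in\pi}n_v\le k2^L$. Lemma~\ref{lem:sum} gives $\sum_iX_i\le bL+k$.

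If $D=L$, the same lemma gives $Z\le\sum_iX_i^2\le2bDL+4k$. If $D<L$, the smallest subdivision on $\pi$ has at most $2^{L-1}$ rectangles, and the others are at most $2^D$ times as large. Then $X_i\le L+D\le2L$ and $R_i\le D+2\le3D$. In both cases $Z=O(bDL+k)$, and the claim follows.
\end{proof}

\begin{lemma}\label{lem:graph}
A catalog graph of size $n$ can be stored in $O(sn)$ space so that a query of type $(k,b,L,D)$ takes time $O(\min\{kL,\ L+H+\Phi(H)\})$.
\end{lemma}
\begin{proof}
Let $\delta=\lceil\log\Delta\rceil$. At each scale $g\ge\delta$, put $w=\lfloor g/\delta\rfloor$. For every walk that has at most $w$ edges and starts at a large vertex, store its large vertices as a block. The number of these walks that visit a given vertex is at most
\[
\sum_{i=0}^w(i+1)\Delta^i\le2(w+1)\Delta^w\le2\cdot4^g.
\]
Hence the blocks are within a constant factor of the budgets.

Number the edges at each vertex. Each large vertex keeps the walks that start at it in a trie on these numbers, with a balanced search tree on the children of each trie node. This takes constant space per walk, and the block of a walk is found in $O(g+w\delta)=O(g)$ time. The total space is $O(sn)$ by~\eqref{eq:budget}.

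Now consider a query. The claimed bound increases with $L$, and at most doubles when $L$ doubles. We may therefore take $L$ to be the least integer with $\sum_{v\in\pi}n_v\le k2^{L-1}$. Searching each subdivision separately takes $O(\sum_{v\in\pi}(1+x_v))=O(kL)$ time, by concavity of the logarithm. If $\delta>L$, this is $O(H)$ and we are done. So assume $\delta\le L$, and consider a scale $g$ with $\delta\le g\le L$.

Cut the Euler tour of $\pi$ into $p\le1+4k\delta/g$ segments of at most $w$ visits. For each segment that contains a large vertex, open the block of its suffix starting at the first such vertex. Every large vertex of $\pi$ now has a hint.

Let $N_i$ be the sum of $n_v$ over the $i$-th opened block. The tour visits each vertex at most $\Delta+1$ times, so $\sum_iN_i\le k2^{L+\delta}$. By Lemma~\ref{lem:sum}, finding and opening the blocks takes $O(pg+p(L+\delta)+k)=O(pL+k)$ time. The query time is therefore
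\[
O\big(k+L+kj(g)+k\delta L/g\big).
\]
Choose $g$ by Lemma~\ref{lem:scale} with $Y=k\delta L$ and $M=L$. Then $\delta\le\sqrt{\delta L}\le g\le L$, and the time is $O(L+H+\Phi(H))$. This is also $O(kL)$, because $\delta\le L$.
\end{proof}

On a tree, we run the algorithms of Lemmas~\ref{lem:subtree} and~\ref{lem:graph} in lockstep, with separate hints, until one of them finishes. This proves Theorem~\ref{thm:main}(i). Lemma~\ref{lem:graph} alone proves the upper bound in (iii).

\subsection{The Lower Bound}

Fix $k,b,L,D,\Delta,s$, and put $u=\lfloor L\rfloor-1$. We describe a family of instances, prove two lower bounds for it, and then choose the member that matches $Q$.

\subsubsection{The Hard Instances}

An instance is specified by positive integers $p,a,c,r$. It consists of $p$ independent gadgets. In each gadget a query passes through $a$ levels, and at each level it makes one of $2^r$ choices and then meets $c$ grids. Put $t=pac$. We require
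\begin{align}
&r\ge32,\qquad ar\le L/4,\qquad cr\le L/4,\qquad (a-1)r\le D,\label{eq:p1}\\
&p\le b-1,\qquad 4pac+4par/\log\Delta\le k,\label{eq:p2}\\
&k\le tr.\label{eq:p3}
\end{align}

\paragraph{The gadgets}
Let $d=\lfloor\log(\Delta-1)\rfloor$, so that $d\ge\frac12\log\Delta$. A \emph{fan} is a rooted tree with $2^r$ leaves, all at depth $\lceil r/d\rceil$, in which every vertex has at most $2^d$ children. A \emph{stem} is a path with $c$ vertices.

A gadget starts with one fan. Each leaf of this fan is the first vertex of a stem of level~$1$. For $i<a$, the last vertex of each stem of level $i$ is the root of a new fan, whose leaves are the first vertices of stems of level $i+1$. A \emph{route} is a root-to-leaf path of the gadget. All routes have the same number $\mu$ of vertices, and by~\eqref{eq:p2},
\[
\mu=1+a(\lceil r/d\rceil+c-1)\le2ac+2ar/\log\Delta\le k/(2p).
\]

\paragraph{The catalog graph and the queries}
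Take $p$ gadgets. A random query chooses $q$ uniformly in the square and one route uniformly in each gadget, all independently. We connect the gadgets in one of two ways.

For the tree version, take a path with $k-p\mu\ge p$ vertices and join its first $p$ vertices to the $p$ gadget roots, one each. The query consists of this path and the chosen routes. It has at most $p+1\le b$ leaves.

For the graph version, give each gadget a mirror copy and join corresponding leaves by edges. Join the root of each mirror copy to the root of the next gadget, and append a path with $k-2p\mu$ vertices to the last mirror root. This graph is series-parallel. The query is the path that follows the chosen routes, their mirror images and the appended path.

In both versions the maximum degree is at most $\Delta$, and $\pi$ has exactly $k$ vertices. Every vertex and every edge belongs to $\pi$ with probability at least $2^{-ar}$. Hence $G$ has at most $k2^{ar}$ vertices and at most $(k-1)2^{ar}$ edges, and there are at most $2k2^{ar}$ entry cells.

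\paragraph{The subdivisions}
For $1\le i\le a$ and $1\le j\le c$, the $j$-th vertex of each stem of level $i$ receives a uniform grid with
\[
2^{jr}\text{ columns}\quad\text{and}\quad2^{u-(i+j)r}\text{ rows}.
\]
This is possible because $u\ge L-2\ge L/2\ge(a+c)r$. We call the rectangles of these grids \emph{hard}. Every other vertex, including all vertices of the mirror copies, receives $2^{u-ar}$ equal strips.

Each vertex satisfies $n_v\le2^u\Pr[v\in\pi]$, so $\sum_vn_v\le k2^u$. The instance therefore has size at most $k2^{L-1}$. The sizes $n_v$ differ by a factor of at most $2^{(a-1)r}\le2^D$. Thus all queries have type $(k,b,L,D)$.

\subsubsection{The Cost of a Query}

Fix any data structure. A hard rectangle is \emph{near} if it labels a cell within distance $r$ of an entry cell.

\begin{lemma}\label{lem:prob}
Every query reports exactly $t$ hard rectangles. Each hard rectangle is reported with probability $2^{-u}$, and two distinct ones are both reported with probability at most $2^{-u-r}$. The expected number of reported near rectangles is at most $t/4$.
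\end{lemma}
\begin{proof}
A query meets $pac$ grids. A stem of level $i$ is chosen with probability $2^{-ir}$, and its rectangles have area $2^{ir-u}$. This proves the first two claims.

Let $f\ne f'$ be hard rectangles of levels $i\le i'$, and condition on $f$ being reported. If they belong to the same grid, they are disjoint. If they belong to different grids of one stem, they have equal areas and their widths differ by a factor of at least $2^r$. Then $f'$ covers at most a $2^{-r}$ fraction of $f$. If they belong to different stems of the same level in one gadget, $f'$ is not reported. In all remaining cases, reporting $f'$ requires one particular outcome, out of $2^r$, of the choice at level $i'$ in its gadget. That choice is independent of the conditioning. So $f'$ always has conditional probability at most $2^{-r}$.

Finally, there are at most $2k2^{ar}\cdot2^{r+1}$ near rectangles. By~\eqref{eq:p1} and~\eqref{eq:p3}, the expected number reported is at most
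\[
16k\,2^{ar+r-L}\le16tr\,2^{-2r}\le t/4.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:pairs}
If $\log s\le r/4$, every data structure with at most $sk2^{L-1}$ cells has expected query time $\Omega(tr)$.
\end{lemma}
\begin{proof}
Since $k\le tr\le t2^{r/4}$, there are at most $t2^{u+1+r/2}$ cells. Let $\ell=\lfloor r/8\rfloor$. Call an ordered pair of distinct hard rectangles \emph{close} if they label cells within distance $\ell$ of a common cell. Each cell accounts for at most $4^{\ell+1}$ close pairs. By Lemma~\ref{lem:prob}, the expected number of close pairs with both members reported is at most
\[
t2^{u+1+r/2}\cdot4^{\ell+1}\cdot2^{-u-r}\le8t\,2^{-r/4}\le t/4.
\]
So in expectation, at least $t/2$ reported hard rectangles are neither near nor close to another reported one. For each of them, take a visited cell with that label, together with its $\ell$ nearest proper ancestors in the exploration forest. These ancestors exist because the rectangle is not near. The resulting sets are disjoint because no two of the rectangles are close. The expected time is at least $(\ell+1)t/2\ge tr/16$.
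\end{proof}

For large degrees, the term $\min\{bL,H\}$ remains however much space is allowed. Counting pairs cannot show this, so we count whole exploration forests.

\begin{lemma}\label{lem:forests}
If $a=c=1$, every data structure, of any size, has expected query time $\Omega(tr)$.
\end{lemma}
\begin{proof}
Put $z=t/24$. Let $\mathcal E$ be the event that at most $zr$ cells are visited and at least $t/2$ reported hard rectangles are not near. When $\mathcal E$ occurs, mark one visited cell for each of these rectangles. Keep only the marked cells and their ancestors in the exploration forest. Every remaining tree has more than $r$ cells, so there are at most $z$ roots.

We count the marked forests that can arise. There are at most $m=t2^{2r}$ entry cells, because $2k2^r\le2tr2^r$. The number of possible sets of roots is at most
\[
\sum_{i\le z}\binom mi\le(em/z)^z\le2^{3rz}.
\]
Given the roots, list the cells in preorder and record three bits for each: whether it is marked, and whether each of its two pointers is a forest edge. This description determines the marked forest, is self-delimiting, and has at most $3rz$ bits. Thus there are at most $2^{6rz}=2^{tr/4}$ marked forests.

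Each marked forest names at least $t/2$ distinct hard rectangles. Since $a=c=1$, they can all be reported only if they lie in different gadgets, and each of them determines the route in its gadget. This happens with probability at most $2^{-tr/2}$. Therefore $\Pr[\mathcal E]\le2^{-tr/4}\le1/4$.

By Lemma~\ref{lem:prob} and Markov's inequality, with probability at least $1/2$ at least $t/2$ reported hard rectangles are not near. Hence the time exceeds $tr/24$ with probability at least $1/4$.
\end{proof}

\subsubsection{Choosing the Parameters}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:main}]
For (ii) we use the tree version of the instances. For (iii) we use the graph version with $b=k$. Put
\[
h_0=\min\{bL,H\},\qquad W=\min\big\{\max\{bL,\Phi(bD)\},\ \Phi(H)\big\}.
\]
We claim that $Q\le k+L+h_0+2W$. If $H\le bL$, the minimum in the definition of $Q$ is at most $H+\min\{bL+\Phi(bD),\Phi(H)\}\le h_0+2W$. If $H>bL$, then $\Phi(bD)\le\Phi(H)$, so $bL+\Phi(bD)\le h_0+W$. This proves the claim. Let $K=2^{15}$. We distinguish three cases.

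\medskip\noindent\emph{Case 1: $W\ge K(k+L+h_0)$.}
Here $Q=O(W)$. The function $\Phi$ is continuous and strictly increasing with $\Phi(0)=0$, so there is an $h\in(0,H]$ with $\Phi(h)=W$. Put
\[
z=hL/W=\max\{\sqrt{hL/k},\ \log s\}\ge1.
\]
If $W\le bL$, then $h=zW/L\le bz$. If $W>bL$, then $W\le\Phi(bD)$ and so $h\le bD$. In either case,
\begin{equation}\label{eq:h}
h\le b\max\{z,D\}.
\end{equation}
Also $h\le h_0$. This is clear if $h_0=H$. If $h_0=bL$, then $W>bL$, so $h\le bD\le h_0$. It follows that $W\ge K\max\{h,L\}$, and hence $z\le\min\{h,L\}/K$. Set
\[
r=\lceil32z\rceil,\quad
y=\Big\lfloor\frac h{16r}\Big\rfloor,\quad
a=\min\Big\{y,\Big\lceil\frac D{8r}\Big\rceil\Big\},\quad
p=\Big\lfloor\frac ya\Big\rfloor,\quad
c=\Big\lfloor\frac L{4r}\Big\rfloor.
\]
Since $32\le r\le33z\le\min\{h,L\}/16$, these are positive integers. We have $(a-1)r\le D/8$ and $ar\le L/8+L/16$, so~\eqref{eq:p1} holds.

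Next we check~\eqref{eq:p2}. If $a=y$, then $p=1$. Otherwise $a\ge\max\{z,D\}/(8r)$, and~\eqref{eq:h} gives $p\le b/2$. Thus $p\le b-1$. Using $pa\le y$, $r^2\ge hL/k$ and $h\le H$, we get
\[
4pac+\frac{4par}{\log\Delta}\le\frac{hL}{16r^2}+\frac h{4\log\Delta}\le k.
\]
Finally, $pa\ge y/2\ge h/(64r)$ and $c\ge L/(8r)$. Therefore
\[
tr\ge\frac{hL}{512r}\ge\frac W{512\cdot33}\ge\frac WK\ge k,
\]
which is~\eqref{eq:p3}. As $\log s\le z\le r/4$, Lemma~\ref{lem:pairs} gives the lower bound $\Omega(tr)=\Omega(W)$.

\medskip\noindent\emph{Case 2: Case 1 fails and $h_0\ge K(k+L)$.}
Here $Q=O(h_0)$ and $L\ge h_0/b\ge K$. Set $a=c=1$, $r=\lfloor L/4\rfloor$ and $p=\lfloor h_0/(8L)\rfloor\ge1$. Condition~\eqref{eq:p1} is immediate. We have $p\le b/8\le b-1$ and
\[
4p+\frac{4pr}{\log\Delta}\le\frac b2+\frac{h_0}{8\log\Delta}\le k,
\]
which gives~\eqref{eq:p2}. Also $tr\ge\frac{h_0}{16L}\cdot\frac L8=h_0/128\ge k$, which gives~\eqref{eq:p3}. Lemma~\ref{lem:forests} yields the lower bound $\Omega(h_0)$.

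\medskip\noindent\emph{Case 3: both earlier cases fail.}
Here $Q=O(k+L)$. Let $G=\pi$ be a path with $k$ vertices, each holding $2^u$ equal strips, and let $q$ be uniform. Every query visits at least $k$ cells, which suffices if $u<3$. Otherwise, at most $2k\cdot2^{u-2}$ strips label cells within distance $u-3$ of the $2k$ entry cells. The expected number of these strips that are reported is at most $k/2$. So with probability at least $1/2$, reaching one of the $k$ reported strips takes more than $u-3$ pointers. The expected time is $\Omega(k+L)$.
\end{proof}

\section{Open Problems}

Our bounds are optimal in the worst case over all catalog trees, or all catalog graphs, of a given degree. The hard instances branch exponentially, so a particular graph such as a grid may be easier. It would be interesting to determine the optimal query time for each fixed catalog graph.

Our algorithms see all of $\pi$ before they choose a scale, and the algorithm for graphs looks ahead along its Euler tour. We do not know whether the same trade-off is attainable when $\pi$ is revealed one vertex at a time, as in~\cite{ANS}. We have also not addressed preprocessing time, updates, or subdivisions in higher dimensions.

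\end{document}
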